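\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}[1]{\mathsf{F}_{#1}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dimv}{\mathbf{dim}}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title[Continuous Quivers Beyond Type $A$]{Continuous Quivers Beyond Type $A$\\Gabriel's Theorem for Arbitrary Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

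\begin{document}

\begin{abstract}
Igusa, Rock, and Todorov showed that a pointwise finite-dimensional (pwf) representation of a continuous quiver of type $A$ is a direct sum of interval representations.
We extend this to a Gabriel theorem for arbitrary posets over any field.
We classify the posets whose indecomposable pwf representations have uniformly bounded pointwise dimension, answering a question of Bauer, Br\"ustle, and Scoccola.
The infinite connected ones lie in eight explicit families, and their optimal bound is $3$.
Whenever a bound exists, the indecomposables correspond to the positive roots of the Tits form.
We also determine exactly when all indecomposables are intervals, and exactly when the pwf hypothesis can be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
\subsection*{History}
Gabriel determined the quivers of finite representation type and matched their indecomposables with positive roots \cite{Gab}.
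The finite posets of finite representation type were classified by Loupias \cite{Lou}.

Persistent homology leads to representations of infinite posets.
Interval decompositions of pwf representations were established for $\R$ by Crawley-Boevey \cite{CB}, for the infinite discrete zigzag by Botnan \cite{Bot}, and for total orders and zigzag paths by both authors together \cite{BCB}.
Igusa, Rock, and Todorov introduced continuous quivers of type $A$.
They proved that pwf representations of these are sums of interval representations, and that an indecomposable is determined by its support \cite[Theorems 1 and 2]{IRT}.
Gan and Upegui Keagy treat all zigzag posets \cite{GK}.

Outside type $A$, Gallup and Sawin proved versions of Gabriel's theorem for infinite discrete quivers \cite{GS1,GS2}.
Paquette, Rock, and Y{\i}ld{\i}r{\i}m studied quivers whose arrows are replaced by total orders \cite{PRY}.
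For a general poset $P$, put
\[ \beta(P)=\sup\{\dim M(x) : x\in P,\ M \text{ an indecomposable pwf representation of } P\}. \]
Continuous quivers of type $A$ have $\beta=1$.
Bauer and Scoccola say that $P$ has \emph{pointwise finite representation type} if $\beta(P)<\infty$ \cite{BS}; we say \emph{bounded type} for short.
The 2026 survey of Bauer, Br\"ustle, and Scoccola records the classification of these posets as an open question \cite{BBS}.

\subsection*{Contributions}
We answer this question and extend the decomposition theorem of \cite{IRT} to every poset of bounded type.
We assume nothing about the cardinality or local structure of the poset.
Write $q_F$ for the Tits form of a finite poset $F$ (Definition \ref{def:tits}).

\begin{thm}[Theorem \ref{thm:six}]\label{intro:six}
A poset $P$ has bounded type if and only if $q_F$ is weakly positive for every finite subposet $F$.
In this case $\beta(P)\le 6$.
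\end{thm}

A poset therefore has bounded type exactly when all its connected components do.
Finite components are covered by \cite{Lou}.
For infinite ones there is a short list and a better bound.

\begin{thm}[Theorem \ref{thm:class}]\label{intro:class}
The following are equivalent for an infinite connected poset $P$.
\begin{enumerate}
\item $P$ has bounded type.
\item $P$ contains no crown and no subposet with Hasse graph $\widetilde D_n$ or $\widetilde E_8$.
\item $P$ embeds in a member of one of the families $\F1,\dots,\F8$ of Definition \ref{def:families}.
\end{enumerate}
In this case $\beta(P)\le 3$, with equality if and only if $P$ belongs to $\F8$.
\end{thm}

The exceptional family $\F8$ is obtained from $E_6$ by connecting the ends of its two long arms by an arbitrary total order.
Call $d:P\to\N$ a \emph{positive root} if every finite subset of $P$ lies in a finite subposet $F$ with $q_F(d|_F)=1$.

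\begin{thm}[Theorems \ref{thm:roots} and \ref{thm:intervals}]\label{intro:roots}
Let $P$ have bounded type.
For each positive root $d$ there is a unique indecomposable $M_d$ with dimension vector $d$, and $\End(M_d)=k$.
Every pwf representation of $P$ is a direct sum of representations $M_d$.
All $M_d$ are interval representations if and only if every component of $P$ is a zigzag or a bipath.
\end{thm}

Theorems 1 and 2 of \cite{IRT} are the case of a zigzag on the real line.
The range of Theorem \ref{intro:roots} cannot be enlarged: over an algebraically closed field, any other poset has infinitely many pwf indecomposables with a common dimension vector.
Our last theorem concerns the pwf hypothesis.

\begin{thm}[Theorem \ref{thm:large}]\label{intro:large}
Let $P$ be connected.
Every representation of $P$, of arbitrary dimension, is a direct sum of pwf indecomposables if and only if $P$ has bounded type, no infinite antichain, and no infinite descending chain.
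\end{thm}

Section \ref{sec:relation} compares these results and their proofs with earlier work.

\section{Posets and Their Representations}
\noindent Throughout, $k$ is an arbitrary field and $\N=\{0,1,2,\dots\}$.

\subsection{Representations}
In this subsection we fix terminology and recall two general facts.
A subposet always carries the induced order, and an embedding is an isomorphism onto a subposet.
Connectedness and components refer to the comparability graph.
For a finite poset, the words neighbor, degree, leaf, and bridge refer to the Hasse graph.

\begin{definition}
A \underline{representation} $V$ of a poset $P$ is a functor from $P$ to $k$-vector spaces, with maps $V(x)\to V(y)$ for $x\le y$.
It is \underline{pwf} if every $V(x)$ is finite-dimensional, and then $\dimv V$ is the function $x\mapsto\dim V(x)$.
An \underline{interval} is a nonempty, convex, connected subset $I$.
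The \underline{interval representation} $M_I$ is $k$ on $I$ and $0$ elsewhere, with identity maps inside $I$.
We write $\Pi_x$ for the projective representation $M_{\{y\,:\,y\ge x\}}$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.1]{BCB}}]\label{thm:BCB}
Every pwf representation of a poset is a direct sum of indecomposables with local endomorphism rings.
\end{theorem}

\begin{remark}\label{rem:kan}
Restriction to a subposet $Q\subseteq P$ has a left adjoint $L$, the left Kan extension.
The space $LX(y)$ is the colimit of $X$ over $\{x\in Q:x\le y\}$.
We have $L\Pi_x=\Pi_x$ and $(LX)|_Q\cong X$, and $L$ is fully faithful.
If $Q$ is finite then $L$ preserves pwf representations, so $\beta(Q)\le\beta(P)$.
\end{remark}

\subsection{The Eight Families}
We now describe the posets that occur in Theorem \ref{intro:class}.

\begin{definition}
Take a totally ordered set and a set of non-extremal elements, called \underline{turning points}, with only finitely many between any two elements.
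The turning points cut the set into \underline{segments}, and consecutive segments share a turning point.
Keep and reverse the order on alternate segments, and let points with no common segment be incomparable.
The resulting poset is a \underline{zigzag}.
Its \underline{ends} are the extremal elements of the total order, if there are any.
\end{definition}

The continuous quivers of type $A$ in \cite{IRT} are the zigzags whose total order is $\R$.

\begin{definition}
To \underline{double} a point is to replace it by two incomparable \underline{twins}, each having its relations with all other points.
A \underline{near-chain} is a chain with at most one point doubled.
Chains and near-chains may be empty.
Given $a<b$ in a poset $R$, to \underline{join} $a$ to $b$ by a poset $X$ is to form $R\sqcup X$ with the order generated by those of $R$ and $X$ and by $a<x<b$ for all $x\in X$.
A \underline{bipath} is obtained from $\{a<b\}$ by joining $a$ to $b$ twice, each time by a nonempty chain.
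\end{definition}

\begin{definition}\label{def:families}
The first four families consist of the following posets.
\begin{itemize}
\item[$\F1$:] A zigzag with at most one non-turning point doubled.
\item[$\F2$:] The poset $\{a<b\}$, with $a$ joined to $b$ by a near-chain and again by a chain.
\item[$\F3$:] A zigzag with an end $w$, together with two new points subject to $a<w<b$, with $a$ joined to $b$ by a near-chain.
\item[$\F4$:] The chain $a<w<b<t$, with $a$ joined to $b$ by a chain and $w$ joined to $t$ by a chain.
\end{itemize}
The other four arise by joining $a$ to $b$ by a chain in the finite poset generated by the relations below.
Here $z\sim e$ stands for either $z<e$ or $z>e$.
\begin{itemize}
\item[$\F5$:] $a<w<b$,\quad $a\sim a'$,\quad $b\sim b'$.
\item[$\F6$:] $a<m<n<b$,\quad $m<e<z$,\quad $n<z$.
\item[$\F7$:] $a<n<b$,\quad $a<m<z$,\quad $n<z$,\quad $z\sim e$.
\item[$\F8$:] $a<m<z<n<b$,\quad $z\sim e$.
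\end{itemize}
Each family also includes the opposites of its members.
\end{definition}

In the pictures below, $X$ and $X'$ are chains and a horizontal edge may have either direction.
\[
\begin{tikzpicture}[xscale=.66,yscale=.8,every node/.style={inner sep=1.5pt}]
\begin{scope}
\node(a) at (0,0){$a$};\node(w) at (.8,1){$w$};\node(b) at (0,2){$b$};\node(t) at (.8,3){$t$};
\node(x) at (-.8,1){$X$};\node(y) at (1.6,2){$X'$};
\draw (a)--(w)--(b)--(t) (a)--(x)--(b) (w)--(y)--(t);\node at (.4,-.8){$\F4$};
\end{scope}
\begin{scope}[xshift=4.4cm]
\node(a) at (0,0){$a$};\node(w) at (1,1.5){$w$};\node(b) at (0,3){$b$};
\node(x) at (-1,1.5){$X$};\node(c) at (1.4,0){$a'$};\node(d) at (1.4,3){$b'$};
\draw (c)--(a)--(w)--(b)--(d) (a)--(x)--(b);\node at (.3,-.8){$\F5$};
\end{scope}
\begin{scope}[xshift=8.6cm]
\node(a) at (0,0){$a$};\node(m) at (1,1){$m$};\node(n) at (.5,2){$n$};\node(b) at (0,3){$b$};
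\node(e) at (2,2){$e$};\node(z) at (1.5,3){$z$};\node(x) at (-1,1.5){$X$};
\draw (a)--(m)--(n)--(b) (m)--(e)--(z)--(n) (a)--(x)--(b);\node at (.4,-.8){$\F6$};
\end{scope}
\begin{scope}[xshift=13.2cm]
\node(a) at (.2,0){$a$};\node(n) at (.2,1.5){$n$};\node(b) at (-.4,3){$b$};\node(m) at (1.4,1.5){$m$};
\node(z) at (.8,3){$z$};\node(e) at (2.1,3){$e$};\node(x) at (-1,1.5){$X$};
\draw (a)--(n)--(b) (a)--(m)--(z)--(n) (z)--(e) (a)--(x)--(b);\node at (.3,-.8){$\F7$};
\end{scope}
\begin{scope}[xshift=17.8cm]
\node(a) at (0,0){$a$};\node(m) at (1,.7){$m$};\node(z) at (1,1.5){$z$};\node(n) at (1,2.3){$n$};
\node(b) at (0,3){$b$};\node(e) at (2.2,1.5){$e$};\node(x) at (-1,1.5){$X$};
\draw (a)--(m)--(z)--(n)--(b) (z)--(e) (a)--(x)--(b);\node at (.3,-.8){$\F8$};
\end{scope}
\end{tikzpicture}
\]

\begin{lemma}\label{lem:compact}
Let $P$ be connected.
If each finite subposet of $P$ embeds in a finite member of one of the eight families, then $P$ embeds in a member of one of them.
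The same holds for the two families of zigzags and bipaths.
\end{lemma}
\begin{proof}
Regard the finitely many choices of direction in $\F5,\dots,\F8$ as separate families.
A single family accommodates all finite subposets: otherwise the union of one failure for each family would fit in none.
Take an ultrafilter on the set of finite subsets of $P$ that contains $\{F:F\supseteq E\}$ for every finite $E$.
It embeds $P$ in an ultraproduct of finite members of this family.

Ultraproducts of chains and near-chains are chains and near-chains.
This settles every family not built from a zigzag.
An ultraproduct of finite zigzags has a total order and turning points.
Two points are comparable exactly when no turning point lies strictly between them, and the direction changes exactly at the turning points.
Its components are therefore the classes of points separated by finitely many turning points, and each is a zigzag.
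So every component of an ultraproduct from $\F1$ or $\F3$ lies in $\F1$ or $\F3$.
The connected poset $P$ lies in one component.
\end{proof}

\subsection{Finite Posets}
Here we collect what is known in the finite case, in a form valid over every field.

\begin{definition}\label{def:tits}
A \underline{crown} is a poset whose comparability graph is a cycle of length at least four.
For $x<y$ in a finite poset $F$, let $c(x,y)$ be the number of components of $\{z:x<z<y\}$.
The \underline{Tits form} of $F$ is
\[ q_F(d)=\sum_{x} d(x)^2+\sum_{x<y}\bigl(c(x,y)-1\bigr)d(x)d(y). \]
It is \underline{weakly positive} if $q_F(d)>0$ for all nonzero $d\in\N^F$.
For a function $d$ on a larger poset we write $q_F(d)$ for $q_F(d|_F)$.
\end{definition}

This is the usual Tits form of the incidence algebra $kF$.
Indeed, $c(x,y)=0$ on arrows of the Hasse quiver, and otherwise $c(x,y)-1$ is the number of minimal relations from $x$ to $y$.

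\begin{proposition}\label{prop:finite}
A finite poset $F$ is representation-finite if and only if it contains no crown and $q_F$ is weakly positive.
If it is not, then $\beta(F)=\infty$.
If it is, then the following hold.
\begin{enumerate}
\item $\dimv$ is a bijection from the isomorphism classes of indecomposables to the $d\in\N^F$ with $q_F(d)=1$, and $\beta(F)\le6$.
\item There is no cycle of nonzero non-isomorphisms between indecomposables, and each indecomposable has endomorphism ring $k$.
\end{enumerate}
\end{proposition}
\begin{proof}
The claim that $\beta(F)=\infty$ is Roiter's theorem \cite[IV.5]{ASS}.
A crown is a quiver of type $\widetilde A$, so a poset containing one is representation-infinite by Remark \ref{rem:kan}.
Assume that $F$ is connected and contains no crown.

For each $x$, distinct components of $\{y:y>x\}$ lie in distinct components of $\{y:y\not\le x\}$.
Otherwise a shortest path in the comparability graph of the latter set between two of them would form a crown with $x$.
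This is the separation condition of Bautista and Larri\'on.
It implies that the Auslander--Reiten quiver of $\bar kF$ has a postprojective component $\Gamma$ \cite{BL}, \cite[IX.4]{ASS}.
Thus $\Gamma$ is acyclic and consists of modules $\tau^{-n}\Pi_x$.
Bongartz proved that a triangular algebra over $\bar k$ with such a component is representation-finite if and only if its Tits form is weakly positive, and that $\dimv$ is then a bijection onto the positive roots \cite[3.3]{Bo83}.
By Ovsienko's theorem, the positive roots of a weakly positive unit form have entries at most $6$ \cite[1.0]{Rin}.

It remains to descend to $k$.
The algebra $kF$ modulo its radical is a product of copies of $k$.
So $-\otimes_k\bar k$ preserves minimal projective presentations and commutes with $\tau^{-1}$.
Hence every module in $\Gamma$ is defined over $k$.
If $\Gamma$ is infinite, then $F$ is representation-infinite over both fields.
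If $\Gamma$ is finite, it is the whole Auslander--Reiten quiver \cite[IV.5]{ASS}, and acyclicity gives (2) over $\bar k$.
By the Noether--Deuring theorem, $-\otimes_k\bar k$ is then a bijection on indecomposables.
It preserves dimension vectors and dimensions of Hom spaces, so (1) and (2) hold over $k$.
\end{proof}

\section{Classification of Posets of Bounded Type}
In this section we prove Theorems \ref{intro:six} and \ref{intro:class}.
We first reduce to finite subposets, then show that the eight families have bounded type, and finally show that there are no others.

\subsection{Reduction to Finite Subposets}
The next lemma says that a finite piece of an indecomposable is a piece of an indecomposable over a finite poset.

\begin{lemma}\label{lem:local}
Let $M$ be an indecomposable pwf representation of $P$, and let $E\subseteq P$ be finite with $M|_E\ne0$.
There is a finite $G_0\supseteq E$ such that, for every finite $G\supseteq G_0$, we have $M|_G=N\oplus N'$ with $N$ indecomposable and $N'|_E=0$.
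\end{lemma}
\begin{proof}
For finite $G\supseteq E$, let $A_G$ be the image of $\End(M|_G)$ in the finite-dimensional algebra $\End(M|_E)$.
These subalgebras decrease as $G$ grows.
So they equal a fixed algebra $A$ for all $G$ containing some $G_0$.

Let $\varphi\in A$.
Extending $\varphi$ to an endomorphism of $M$ means solving a system of linear equations, each in finitely many matrix entries.
Every finite subsystem is solvable, since $\varphi\in A_G$ for all $G$.
So no linear combination of the equations reads $0=1$, and the whole system is solvable.
Thus $A$ is a nonzero quotient of $\End(M)$, which is local by Theorem \ref{thm:BCB}.

Decompose $M|_G$ into indecomposables.
The projections restrict to orthogonal idempotents of the local ring $A$ with sum $1$.
Exactly one of these is nonzero.
\end{proof}

\begin{theorem}\label{thm:six}
For every poset $P$ we have $\beta(P)=\sup_F\beta(F)$, where $F$ runs over the finite subposets.
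The following are equivalent.
\begin{enumerate}
\item $P$ has bounded type.
\item $\beta(P)\le6$.
\item Every finite subposet of $P$ is representation-finite.
\item $q_F$ is weakly positive for every finite subposet $F$.
\end{enumerate}
\end{theorem}
\begin{proof}
Remark \ref{rem:kan} gives one inequality, and Lemma \ref{lem:local} with $E=\{x\}$ gives the other.
The Tits form of a crown vanishes on the constant function $\one$, so (4) excludes crowns.
Now apply Proposition \ref{prop:finite}.
\end{proof}

In particular, bounded type does not depend on $k$.
The value $6$ is attained by $E_8$.

\subsection{Sufficient Conditions}
We bound $\beta$ on the eight families by writing their Tits forms as sums of nonnegative terms.

\begin{proposition}\label{prop:sufficient}
Members of $\F1,\dots,\F7$ have $\beta\le2$, and members of $\F8$ have $\beta=3$.
\end{proposition}
\begin{proof}
A finite subposet of a member embeds in a finite member $Q$ of the same family, in which the joining posets are nonempty and no end of a zigzag is doubled.
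By Theorem \ref{thm:six} it suffices to prove the upper bounds for such $Q$.
The lower bound for $\F8$ comes from the highest root of its subposet $E_6$.

If the points comparable with $x$ form a chain, then $x$ lies on no crown.
We can successively delete points of this kind: one of the twins, the remaining points of the joining posets, and then $e$ in $\F6$ or $m$ in $\F7$.
What remains is a Dynkin quiver, which is representation-finite and so contains no crown.
Thus $Q$ contains no crown.
By Proposition \ref{prop:finite} it suffices to show that $q=q_Q$ is weakly positive and to bound its positive roots.
Fix $d\in\N^Q$, and use the name of a point for its value.

Let $Y$ be a finite zigzag with ends $a,b$.
Let $J(Y)$ be the sum of $(y-y')^2$ over its edges.
If an inner non-turning point of $Y$ is doubled to $x,x'$, with neighbors $s,t$, we replace the terms for the four edges at $x,x'$ by $(x-x')^2+(x+x'-s-t)^2$.
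In both cases $2q_Y=a^2+b^2+J(Y)$.
Since $|r|\le r^2$ for integers $r$, every value $y$ on $Y$ satisfies
\begin{equation}\label{eq:J}
y\le a+b+J(Y),\qquad\text{and}\qquad y\le\min(a,b)+J(Y)\ \text{ if no point is doubled.}
\end{equation}
Below, $Y$ is all of $Q$ for $\F1$.
Otherwise $Y$ is the first joining poset together with $a$ and $b$, and $Y'$ is the second together with the two points it joins.
For $\F3$, $Z$ is the zigzag and its ends are $w$ and $u$.
The only pairs with $c>1$ are the joined pairs, the two neighbors of a pair of twins, $(m,z)$ in $\F6$, and $(a,z)$ in $\F7$.
With this, the identities below are checked by expansion.

\textbf{Part 1}: For the first four families we have
\begin{align*}
\F1:\quad 2q&=J(Y)+a^2+b^2,\\
\F2:\quad 2q&=J(Y)+J(Y')+2ab,\\
\F3:\quad 2q&=J(Y)+J(Z)+u^2+(w-a-b)^2,\\
\F4:\quad 2q&=J(Y)+J(Y')+2at+(a+b-w-t)^2.
\end{align*}
In each case $a+b\le 2q-J(Y)$.
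For $\F2$, use $a+b=|a-b|+2\min(a,b)$.
For $\F3$, use $w\le u+J(Z)$.
For $\F4$, assume $t\le a$ by symmetry and use $w+t\le J(Y')+2t\le J(Y')+2at$.
By \eqref{eq:J}, every value of $d$ is now at most $2q(d)$.
So $q$ is weakly positive and its positive roots have entries at most $2$.

\textbf{Part 2}: For the other families $4q=2J(Y)+2ab+\sum_i\ell_i^2$, with the following linear forms $\ell_i$.
\[
\begin{array}{c|llll}
&\ell_1&\ell_2&\ell_3&\ell_4\\\hline
\F5&2w-a-b&2a'-a&2b'-b&0\\
\F6&m+z-a-b&m-z-a&2e-m-z&2n-m-z-b\\
\F7&z-b&2e-z&2m-a-z&2n-a-b-z\\
\F8&z-a-b&2e-z&2m-a-z&2n-b-z
\end{array}
\]
If $q(d)=0$ then $d$ vanishes on $Y$ and every $\ell_i$ vanishes, so $d=0$.
Suppose $q(d)=1$.
Then $J(Y)+ab\le2$.
By \eqref{eq:J} the values on $Y$ are at most $2$, and $|a-b|+ab\le 2$ gives $a+b\le2$.
Put $\rho=2-\max(a,b)$.
Since $J(Y)+ab\ge\max(a,b)$, we have $\sum\ell_i^2\le2\rho$, and so $|\ell_i|\le\rho$.
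Also
\[ a+\rho\le2,\qquad b+\rho\le2,\qquad a+b+\rho\le3. \]
In $\F5$ this gives $w,a',b'\le1$.
In $\F6$ it gives $m+z\le3$, hence $2e,2n\le5$; moreover $2m=\ell_1+\ell_2+2a+b\le5$ and $2z=\ell_1-\ell_2+b\le4$.
In $\F7$ it gives $z\le2$, and in $\F8$ it gives $z\le3$.
In both of these it follows that $2e,2m,2n\le5$.
So all values are at most $2$, except that $z$ may be $3$ in $\F8$.
\end{proof}

\subsection{Necessary Conditions and Classification Theorem}
We now show that a few Euclidean obstructions already force a poset into the list.
An infinite poset contains either a long tail or a long chain, and we treat these in Lemmas \ref{lem:tail} and \ref{lem:chain}.

\begin{definition}
A poset is \underline{admissible} if it contains no crown and no subposet with Hasse graph $\widetilde D_n$ ($n\ge4$) or $\widetilde E_8$.
In a finite poset, a \underline{tail} at $x$ is a path of at least five points in the Hasse graph, attached to the rest only by an edge from one of its ends to $x$.
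The other end is its \underline{tip}.
\end{definition}

Recall that $\widetilde E_8$ is the tree with three arms, having one, two, and five points.

\begin{lemma}\label{lem:H}
Let $Q$ be finite, connected, and admissible.
\begin{enumerate}
\item Every point has degree at most $3$.
\item No two points of degree $3$ are linked by a path of bridges.
In particular, if two leaves have a common neighbor $t$, deleting them leaves a path with end $t$.
\item Suppose $Q=T\sqcup\{x\}\sqcup X$, where $T$ is a tail at $x$ and $X$ lies entirely above or entirely below $x$.
Then $X$ is a near-chain.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Two neighbors of $z$ are comparable only when $z$ lies between them.
So a point and four of its neighbors form $\widetilde D_4$.

(2) Take such a path together with the two other neighbors of each of its ends.
A relation between two of these points comes from a monotone path, which must use every bridge that separates them.
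So these points form $\widetilde D_n$.
For the last statement, follow the third edge at $t$, if there is one, through points of degree $2$.
These edges are bridges, so we must arrive at a leaf.

(3) By (1), applied to a subposet, $X$ has no antichain of size three.
If $X$ contained $y<y'$ and a point incomparable with both, these would form $\widetilde E_8$ with $x$ and five points of $T$.
So $X$ is obtained from a chain by doubling some points.
Two doubled points would give a crown.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $Q$ be finite, connected, and admissible, with a tail whose tip is $u$.
Then one of the following holds.
\begin{itemize}
\item[(T1)] $Q$ is a zigzag with end $u$, with at most one non-turning point other than $u$ doubled.
\item[(T2)] $Q$ belongs to $\F3$, and $u$ is the end of its zigzag opposite to $w$.
\end{itemize}
\end{lemma}
\begin{proof}
If the Hasse graph is a path, then (T1) holds.
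Otherwise extend the tail to a tail $T$ at a point $w$ of degree $3$, and let $a,b$ be the other neighbors of $w$.
Every relation between $T$ and its complement passes through $w$.
Let $X$ be the set of points outside $T\cup\{w,a,b\}$ that are comparable with $a$ or $b$.
It includes every such point comparable with $w$.

Suppose that $a$ and $b$ are on the same side of $w$, say above it.
No point of $X$ is below $w$.
If $x\in X$ were comparable with only one of $a,b$, then $T\cup\{w,a,b,x\}$ would contain $\widetilde E_8$.
If $x$ were below both, $\{w,x,a,b\}$ would be a crown.
So $X$ lies above both $a$ and $b$, and it is a chain because there is no crown.
If $X$ is empty then $Q=T\cup\{w,a,b\}$, and (T1) holds.
Otherwise let $t=\min X$.
Then $a$ and $b$ are leaves at $t$ in the connected convex subposet $Q\setminus(T\cup\{w\})$.
Lemma \ref{lem:H}(2) gives (T1).

Now suppose $a<w<b$, and let $x\in X$.
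If $x>b$, or $x<a$, or $x$ is comparable with only one of $a,b$, then $T\cup\{w,a,b,x\}$ contains $\widetilde E_8$.
So $a<x<b$, and $x$ is incomparable with $w$.
A point comparable with $x$ is comparable with $a$ or $b$.
Hence $Q=T\cup\{w,a,b\}\cup X$ by connectedness.
Lemma \ref{lem:H}(3), applied to $Q\setminus\{b\}$, shows that $X$ is a near-chain.
This is (T2).
\end{proof}

\begin{lemma}\label{lem:chain}
Let $Q$ be finite, connected, and admissible.
Suppose $Q$ contains a chain $C$ of six points such that each other point is below all of $C$, above all of $C$, or incomparable with all of $C$.
Then $Q$ embeds in a finite member of one of the eight families.
\end{lemma}
\begin{proof}
\textbf{Outline}: Part 1 describes how the rest of $Q$ is attached below and above $C$.
Part 2 treats attachment at two points on one side.
Parts 3 and 4 treat attachment at one point on each side.

\textbf{Part 1}: The chain $C$ is a path whose inner points have degree $2$.
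Suppose its edges are bridges, and extend it to a maximal path whose inner points have degree $2$.
By Lemma \ref{lem:H}(2), one end is a leaf, so Lemma \ref{lem:tail} applies to $Q$.
We may therefore assume that $C$ lies on a cycle of the Hasse graph.

Let $D$, $U$, and $I$ be the sets of points below, above, and incomparable with $C$.
Let $I_-$ be the union of the components of $I$ that contain a point above some point of $D$.
Define $I_+$ dually, using $U$.
Then $I=I_-\cup I_+$.
No edge runs from $D$ to $U$, so the cycle yields a component $K$ of $I$ contained in $I_-\cap I_+$.

Apply Lemma \ref{lem:tail} to $C\cup D\cup I_-$ with $u=\max C$.
The points $\le u$ are those of $C\cup D$.
If the zigzag in (T1) or (T2) has a turning point, the first one gives (i) below.
If it has none, then $I_-\neq\emptyset$ forces (T2), which gives (ii).
\begin{itemize}
\item[(i)] $D$ has a least element $s$, and no other point of $D$ is comparable with a point of $I$.
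\item[(ii)] $D$ is a chain with lowest points $a<w$, and $I_-=K=X\cup\{b\}$ with $X$ below $b$.
The points of $D$ below $b$ are $a$ and $w$.
The only point of $D$ below a given $x\in X$ is $a$.
\end{itemize}
Dually, $U$ satisfies (i$'$), with greatest element $t$, or (ii$'$).
We will use the following fact and its dual.
\begin{itemize}
\item[($*$)] In case (i), if $I_-$ is disconnected then it consists of two points.
\end{itemize}
Indeed, three components would give $\widetilde D_4$ with center $s$.
Suppose $x,x'>s$ lie in different components and $y\in I\setminus\{x\}$ is comparable with $x$.
Then $C\cup\{s,x,x',y\}$ contains $\widetilde E_8$.
This proves ($*$).

\textbf{Part 2}: Assume (ii); the case (ii$'$) is dual.
If $y\in U$ is above some $x\in X$, then $y>b$, since otherwise $\{w,x,b,y\}$ is a crown.
So a point of $U$ above one point of $K$ is above all of $K$.
If (ii$'$) holds, this forces $I=K=\{b\}$, and $Q$ is in $\F5$.

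Suppose (i$'$) holds, so that $b<t$.
Incomparable points $y,y'\in U$ would form $\widetilde D_4$ with $a,w,b$.
Incomparable points $x,x'\in X$ would form $\widetilde D_4$ with $w,b,t$.
So $U$ and $X$ are chains.
If $I=K$, then $Q$ is in $\F4$.
Otherwise $I=I_+$ consists of $b$ and one more point below $t$, by ($*$), and $Q$ is in $\F5$.

\textbf{Part 3}: From now on assume (i) and (i$'$).
By Lemma \ref{lem:H}(3), $D$ and $U$ are near-chains.
Since there is no crown, $Y=C\cup D\cup U$ is a near-chain.
The poset $Q$ is obtained from $I\cup\{s,t\}$ by joining $s$ to $t$ by $Y\setminus\{s,t\}$.

Suppose $I\neq K$.
By ($*$), $I$ is an antichain and $K$ is a point.
Besides $K$, there is at most one point of $I$ above $s$ and at most one below $t$.
Twins in $Y$ would give $\widetilde D_4$ with center $s$ or $t$, so $Y$ is a chain.
If two points of $I$ lie between $s$ and $t$, then $Q$ is in $\F2$.
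Otherwise $Q$ embeds in a member of $\F5$.

\textbf{Part 4}: Suppose $I=K$.
Some point of $K$ lies between $s$ and $t$.
Otherwise a shortest path in the comparability graph of $K$, from a point above $s$ to a point below $t$, would form a crown with $s$ and $t$.
Each of $s,t$ has one or two neighbors in $K$.
When each has one, we call them $m$ and $n$ respectively, and then $m\le n$.

Suppose $Y$ has twins $y,y'$.
Apply Lemma \ref{lem:H}(2) to $K\cup\{s,y,y'\}$ and to $K\cup\{t,y,y'\}$.
It shows that $m$ and $n$ are defined, that $K$ is a path, and that each of $m,n$ is an end of $K$.
If $m=n$ then $Q$ is in $\F3$.
If $m<n$ then $K$ is a chain and $Q$ is in $\F2$.
So assume that $Y$ is a chain.

Call $v\in K$ a \emph{port} if attaching some tail to $K$ at $v$ gives a poset as in (T1) or (T2), with $u$ its tip.
By Lemma \ref{lem:tail} for $C\cup\{s\}\cup K$, a sole neighbor of $s$ in $K$ is a port.
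The same is true for $t$.
Removing a tail from (T1) or (T2) shows that a port is of one of four kinds.
\begin{itemize}
\item[(p1)] $K$ is a path and $v$ is an end.
\item[(p2)] $K$ is $A_3$ and $v$ is its middle point; or $K$ is $D_r$, $v$ is a leaf, and the two arms not containing $v$ have one point each.
\item[(p3)] $K$ is a commutative square with possibly trivial paths hanging from its bottom and its top, and $v$ is the free end of one of these paths.
\item[(p4)] $K$ is in $\F3$ with nonempty near-chain, and $v$ is the end of the zigzag opposite to $w$ (possibly $v=w$).
\end{itemize}

Suppose $s$ and $t$ each have one neighbor in $K$.
If $m=n$, then Lemma \ref{lem:H}(2) for $K\cup\{s,t\}$ puts $Q$ in $\F3$.
Let $m<n$.
If both ports are of kind (p1), or both of kind (p3), then $K$ is a near-chain from $m$ to $n$, and $Q$ is in $\F2$.
If one is of kind (p2), then either $K$ is $A_3$ and $m,n$ are neighbors, or $K$ is $D_4$ and $m,n$ are leaves.
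In both cases $Q$ embeds in a member of $\F8$.
The ports cannot both be of kind (p4).
Indeed, such a port is the only leaf of $K$ if $K$ has a leaf, and otherwise it is a neighbor of both $\min K$ and $\max K$.
The remaining case has one port of each of the kinds (p3) and (p4).
Then $K$ is just the square and $m,n$ are neighbors, so $Q$ is in $\F6$.

Finally, up to duality, suppose $s$ has two neighbors $m,m'$ in $K$.
Both are above $s$, so $C\cup\{s\}\cup K$ is as in (T1), with twins $m,m'$.
Thus $K$ is a zigzag with a minimal end doubled.
It has at most one leaf that is maximal, so the dual statement shows that $t$ has only one neighbor $n$ in $K$.
This $n$ is a port, and we may assume $m\le n$.
If $m<n$, then $n$ is the other end of the zigzag, so $K$ is a near-chain and $Q$ is in $\F2$.
If $m=n$, then $m$ is a port, so $K$ is $A_3$ or $D_4$.
Then $Q$ embeds in a member of $\F7$.
\end{proof}

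\begin{theorem}\label{thm:class}
The following are equivalent for an infinite connected poset $P$.
\begin{enumerate}
\item $P$ has bounded type.
\item $P$ is admissible.
\item $P$ embeds in a member of one of $\F1,\dots,\F8$.
\end{enumerate}
In this case $\beta(P)\le3$, with equality if and only if $P$ belongs to $\F8$.
\end{theorem}
\begin{proof}
Euclidean quivers are representation-infinite, so (1) implies (2) by Theorem \ref{thm:six}.
The same theorem and Proposition \ref{prop:sufficient} show that (3) implies $\beta(P)\le3$.
Assume (2), and let $E\subseteq P$ be finite.
By Lemma \ref{lem:compact} it suffices to embed $E$ in a finite member of a family.

Suppose $P$ has an infinite chain.
Enlarge $E$ so that it is connected and meets this chain.
By the pigeonhole principle, the chain has six points outside $E$ that have identical relations with every point of $E$.
Lemma \ref{lem:chain} applies to their union with $E$.

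Suppose $P$ has no infinite chain.
If infinitely many points were above (or below) one point, they would contain an infinite antichain by Ramsey's theorem, giving $\widetilde D_4$.
So the comparability graph is locally finite.
Choose a ball $B\supseteq E$ in this graph, of radius $r$ about a point $x_0$, and a geodesic $x_0,x_1,\dots,x_{r+6}$.
In $B\cup\{x_{r+1},\dots,x_{r+6}\}$ the last five points form a tail, so Lemma \ref{lem:tail} applies.
This proves (3).

If $\beta(P)=3$, then $P$ embeds in a member of $\F8$ by Proposition \ref{prop:sufficient}.
Deleting $e$ from this member leaves a member of $\F2$.
Deleting $a$ or $b$ leaves a member of $\F1$ or $\F3$.
Deleting $m$, $z$, or $n$ leaves a subposet of a member of $\F6$.
All of these have $\beta\le 2$.
So $P$ contains the six named points and belongs to $\F8$.
The converse is in Proposition \ref{prop:sufficient}.
\end{proof}

\section{Indecomposables and Decomposition}
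In this section we prove Theorems \ref{intro:roots} and \ref{intro:large}.

\subsection{Restrictions of Indecomposables}
Throughout this subsection $P$ has bounded type, $M$ is an indecomposable pwf representation, and $d=\dimv M$.
We show that the Tits forms measure how $M$ breaks up on finite subposets.

\begin{lemma}\label{lem:restrict}
\begin{enumerate}
\item Each map $M(x)\to M(y)$ is injective or surjective.
In particular, $\supp M$ is an interval.
\item For every finite $F\subseteq P$ we have $q_F(d)=\dim\End(M|_F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:local} we may assume that $P$ is finite when proving (2) and the first claim of (1).
Put $R=M|_F$.

\underline{Claim}: Let $X$ be an indecomposable representation of $F$ with minimal projective presentation $\Pi^1\to\Pi^0$.
If $\Hom(X,R)\ne0$, then $\Hom(\Pi^0,R)\to\Hom(\Pi^1,R)$ is surjective.

The functor $L$ of Remark \ref{rem:kan} is right exact and fully faithful, and it preserves projectives.
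So $L\Pi^1\to L\Pi^0$ is a minimal presentation of the indecomposable $LX$.
By adjunction, the cokernel of the map in the claim is $\operatorname{Tr}(LX)\otimes_{kP}M$, which is dual to $\Hom(M,\tau LX)$.
Also $\Hom(LX,M)=\Hom(X,R)\ne0$.
Nonzero maps $LX\to M\to\tau LX$, followed by the almost split sequence, would give a cycle.
Proposition \ref{prop:finite}(2) forbids this, and the claim follows.

(1) Take $F=\{x<y\}$ and let $X$ be simple at $x$, with presentation $\Pi_y\to\Pi_x$.
The claim says that $M(x)\to M(y)$ is surjective if it is not injective.
So maps between nonzero spaces are nonzero, and $\supp M$ is convex.
It is connected because $M$ is indecomposable.

(2) By convexity, replacing $F$ by $F\cap\supp M$ changes neither side.
Then all maps $R(x)\to R(y)$ are nonzero, so each $\Pi_x$ embeds in a finite direct sum of copies of $R$.
Let $\Pi^1\to\Pi^0$ be the minimal presentation of $R$.
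By the claim, applied to the summands of $R$, an embedding $\Pi^1\to R^n$ factors through $\Pi^0$.
So $\Pi^1\to\Pi^0$ is injective, and
\[ 0\to\End(R)\to\Hom(\Pi^0,R)\to\Hom(\Pi^1,R)\to0 \]
is exact.
Let $\mu$ be the M\"obius function of $F$, and put $\langle f,g\rangle=\sum_{x\le y}\mu(x,y)f(x)g(y)$.
Then $\langle\dimv\Pi_x,d\rangle=d(x)=\dim\Hom(\Pi_x,R)$.
Since $d|_F=\dimv\Pi^0-\dimv\Pi^1$, we obtain $\dim\End(R)=\langle d,d\rangle$.

For $x<y$, Hall's theorem says that $\mu(x,y)+1$ is the Euler characteristic of the order complex of $\{z:x<z<y\}$.
As there are no crowns, this is the clique complex of a chordal graph.
Deleting simplicial vertices one at a time shows that its Euler characteristic is its number of components.
So $\mu(x,y)=c(x,y)-1$ and $\langle d,d\rangle=q_F(d)$.
\end{proof}

\begin{lemma}\label{lem:levels}
For $j\ge2$, the set $\{x:d(x)=j\}$ has finitely many components.
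\end{lemma}
\begin{proof}
This is clear if $\supp M$ is finite or in $\F8$, since it is then a finite union of chains.
Otherwise $d\le2$ by Theorem \ref{thm:class}.
Suppose $\{d=2\}$ has at least four components, and let $E$ consist of one point from each of four of them.
Take $N$ as in Lemma \ref{lem:local}, and let $q$ be the Tits form of $\supp N$.
Write $(f,g)=q(f+g)-q(f)-q(g)$.

The set $\{\dimv N=2\}$ contains $E$, lies in $\{d=2\}$, and is convex by Lemma \ref{lem:restrict}(1).
So its components are $r\ge4$ intervals, with indicator functions $e_1,\dots,e_r$.
We have $q(e_i)=q(\one)=1$ and $(e_i,e_j)=0$ for $i\ne j$.
Weak positivity gives $(\one,e_i)\ge-1$.
Since
\[ 1=q(\dimv N)=q\Bigl(\one+\sum e_i\Bigr)=1+r+\sum(\one,e_i), \]
each $(\one,e_i)$ equals $-1$.
Then $q(2\cdot\one+e_1+e_2+e_3+e_4)=4+4-8=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cofinal}
Every finite $E\subseteq P$ lies in a finite $F$ such that $M|_F$ is indecomposable.
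\end{lemma}
\begin{proof}
Since $d\le 6$, Lemma \ref{lem:levels} lets us enlarge $E$ to meet $\supp M$ and every component of every set $\{d=j\}$ with $j\ge2$.
Take $G_0$ from Lemma \ref{lem:local}.
Enlarge it to a finite $G$ in which every $x$ with $d(x)\ge2$ is linked to $E$ by a path in the comparability graph on which $d$ is constant.
Write $M|_G=N\oplus N'$ as in that lemma.
Along these paths the maps of $M$ are isomorphisms by Lemma \ref{lem:restrict}(1), and hence so are those of $N'$.
Therefore $N'$ vanishes wherever $d\ge2$, and $N$ and $N'$ have disjoint supports.
The set $F=G\setminus\supp N'$ contains $E$ and $\supp N$.
So $M|_F=N|_F$ is indecomposable.
\end{proof}

\subsection{Decomposition Theorem}
We can now match indecomposables with roots.

\begin{definition}
A function $d:P\to\N$ is a \underline{positive root} if every finite subset of $P$ lies in a finite subposet $F$ with $q_F(d)=1$.
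\end{definition}

\begin{theorem}\label{thm:roots}
Let $P$ have bounded type.
Then $\dimv$ is a bijection from the isomorphism classes of indecomposable pwf representations to the positive roots.
The indecomposable $M_d$ with dimension vector $d$ has $\End(M_d)=k$.
Every pwf representation is a direct sum of representations $M_d$, with unique multiplicities.

If $P$ does not have bounded type and $k$ is algebraically closed, then infinitely many non-isomorphic pwf indecomposables have the same dimension vector.
\end{theorem}
\begin{proof}
The dimension vector of an indecomposable is a positive root, by Lemma \ref{lem:cofinal} and Proposition \ref{prop:finite}.

Conversely, let $d$ be a positive root.
Fix a finite $F_0$ with $q_{F_0}(d)=1$.
Let $\mathcal G$ be the set of finite $F\supseteq F_0$ with $q_F(d)=1$; it is cofinal among the finite subsets of $P$.
For $F\in\mathcal G$, let $N_F$ be the indecomposable representation of $F$ with dimension vector $d|_F$.
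If $F\subseteq G$ are in $\mathcal G$, then $\End(N_G|_F)=k$ by Lemma \ref{lem:restrict}(2).
So there is an isomorphism $N_G|_F\cong N_F$, unique up to a scalar.
Choose isomorphisms $\iota_F:N_F|_{F_0}\to N_{F_0}$, and normalize each $N_G|_F\cong N_F$ to be compatible with $\iota_G$ and $\iota_F$.
By uniqueness, the normalized isomorphisms are compatible with composition.
They glue the $N_F$ to a representation $M_d$ with $M_d|_F\cong N_F$.
An endomorphism of $M_d$ is a scalar on each $F\in\mathcal G$, and these scalars agree on $F_0$.
So $\End(M_d)=k$.

Let $M$ be any indecomposable with dimension vector $d$.
Lemma \ref{lem:restrict}(2) gives $M|_F\cong N_F\cong M_d|_F$ for all $F\in\mathcal G$.
Normalized to agree on $F_0$, these isomorphisms glue to $M\cong M_d$.
The decomposition now follows from Theorem \ref{thm:BCB}, and its uniqueness from Azumaya's theorem.

For the last statement, choose a finite representation-infinite $F\subseteq P$.
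By the second Brauer--Thrall theorem (see \cite{Bo13}), $F$ has infinitely many indecomposables $X$ of some fixed total dimension $n$.
The representations $LX$ are pairwise non-isomorphic and indecomposable.
The number $\dim LX(y)$ is at most $n$, and depends on $y$ only through the subset $\{x\in F:x\le y\}$.
So only finitely many dimension vectors occur.
\end{proof}

\begin{example}
Take the member of $\F8$ with $z<e$ and joining chain $\R$.
Let $d$ be $1$ on $\R\cup\{a,b\}$, $2$ on $\{m,n,e\}$, and $3$ at $z$.
The formula in the proof of Proposition \ref{prop:sufficient} gives $q_F(d)=1$ whenever $F$ contains the six named points.
So $M_d$ is an indecomposable with uncountable support that attains the bound $3$.
\end{example}

Next we find the exact range in which the conclusion of \cite[Theorem 2]{IRT} holds unchanged.

\begin{theorem}\label{thm:intervals}
The following are equivalent for a poset $P$.
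\begin{enumerate}
\item Every pwf representation of $P$ is a direct sum of interval representations.
\item $\beta(P)\le1$.
\item Every component of $P$ is a zigzag or a bipath.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2).
Under (2), an indecomposable $M$ has the same dimension vector as $M_I$, where $I=\supp M$ is an interval by Lemma \ref{lem:restrict}.
So (1) follows from Theorem \ref{thm:roots}.

For finite connected posets, the equivalence of (1) and (3) is \cite[Theorem 5.1]{AET}.
A connected subposet of a zigzag contains every turning point between two of its points, so it is a zigzag.
A connected subposet of a bipath is a zigzag or a bipath.
Hence (3) implies (2) by Theorem \ref{thm:six}.
Conversely, under (2) every finite connected subposet is a zigzag or a bipath.
Lemma \ref{lem:compact} embeds each component of $P$ in a zigzag or a bipath, which gives (3).
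\end{proof}

\subsection{Removing the Pointwise Finite Requirement}
On a continuous quiver of type $A$, the decomposition theorem fails without the pwf hypothesis \cite{IRT}.
We determine the connected posets on which it survives.

\begin{theorem}\label{thm:large}
Let $P$ be connected.
Every representation of $P$ is a direct sum of pwf indecomposables if and only if $P$ has bounded type, no infinite antichain, and no infinite descending chain.
\end{theorem}
\begin{proof}
\textbf{Part 1}: Suppose every representation is a direct sum of pwf representations.
By Remark \ref{rem:kan}, every subposet inherits this property.
A representation-infinite finite-dimensional algebra has an infinite-dimensional indecomposable module \cite{Aus}.
So $P$ has bounded type by Theorem \ref{thm:six}.

Suppose $P$ has an infinite antichain.
By Theorem \ref{thm:class}, $P$ lies in a member of $\F1$ or $\F3$ and meets infinitely many segments of its zigzag.
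Being connected, $P$ contains infinitely many consecutive turning points $x_0>y_0<x_1>y_1<\cdots$.
It therefore suffices to exclude this subposet and the chain $x_0>x_1>\cdots$.

Let $W_n=\prod_{i\ge n}k$.
Put $V(x_n)=W_n$ and, where present, $V(y_n)=W_{n+1}$, with inclusions as maps.
If $V=\bigoplus V^j$ with each $V^j$ pwf, then $W_n=\bigoplus_j\bigl(W_n\cap V^j(x_0)\bigr)$.
Since $W_n$ has finite codimension, it contains all but finitely many $V^j(x_0)$.
Since $\bigcap W_n=0$, only countably many $V^j(x_0)$ are nonzero.
This is impossible, because $W_0$ has uncountable dimension.

\textbf{Part 2}: Assume the three conditions.
Every subset of $P$ has finitely many minimal elements, and each of its points is above one of them.
So each $\Pi_x$ is noetherian.
Applying the same fact to the sets $\{d=j\}$ and using Lemma \ref{lem:restrict}(1), we see that each $M_d$ is finitely generated.
Thus the finitely presented representations are the finite direct sums of members of $\mathcal X=\{M_d\}$.

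Let $X_1\to X_2\to\cdots$ be non-isomorphisms between members of $\mathcal X$.
We claim that some composite $X_1\to X_n$ is zero.
If not, the colimit is nonzero, since $X_1$ is finitely generated.
It has pointwise dimension at most $6$, so it has a summand $X\in\mathcal X$.
As $X$ is finitely presented, its inclusion factors through some $X_n$.
Then $X\to X_j$ is a split monomorphism, and so an isomorphism, for every $j\ge n$.
This makes $X_n\to X_{n+1}$ an isomorphism, a contradiction.

The claim has the following consequence.
\begin{itemize}
\item[(N)] Let $H$ be a contravariant linear functor from $\mathcal X$ to vector spaces.
Suppose each $H(X)$ is spanned by the images of the maps $H(f)$, for $f:X\to X'$ with $X'\ne X$.
Then $H=0$.
\end{itemize}
Indeed, by expanding a nonzero element repeatedly and keeping a nonzero term each time, we would obtain a sequence whose composites are all nonzero.

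Now let $V$ be any representation.
For $X\in\mathcal X$, let $\rad(X,V)$ consist of the maps that factor through a finite sum of members of $\mathcal X\setminus\{X\}$.
Lift a basis of $\Hom(X,V)/\rad(X,V)$ to a set $B_X$ of maps.
These define $\pi:W=\bigoplus_X X^{(B_X)}\to V$.
By (N), the cokernel of $\Hom(-,\pi)$ vanishes on $\mathcal X$.
So every map from a finitely presented representation to $V$ lifts to $W$.
In particular $\pi$ is surjective.

Let $g:X\to\ker\pi$ with $X\in\mathcal X$.
Its components in the copies of $X$ are scalars, and they vanish by the choice of $B_X$.
So $g=hf$, where $f:X\to X''$, $h:X''\to W$, and $X''$ is a finite sum of members of $\mathcal X\setminus\{X\}$.
Let $p:X''\to\coker f$ be the projection.
The map $\coker f\to V$ induced by $\pi h$ lifts to $h':\coker f\to W$.
Then $h-h'p$ has image in $\ker\pi$, and $g=(h-h'p)f$.
By (N), $\Hom(-,\ker\pi)$ vanishes on $\mathcal X$.
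Since $\mathcal X$ contains every $\Pi_x$, the map $\pi$ is an isomorphism.
\end{proof}

\subsection{Relation to Earlier Classifications}\label{sec:relation}
Proposition \ref{prop:finite} is a combination of known results.
The finite members of our families are not new as algebras.
They fall under Loupias's classification \cite{Lou}, and the large ones necessarily occur in Bongartz's list of sincere simply connected algebras \cite{Bo82}.
Our proof of Theorem \ref{thm:class} uses neither list.
It shows directly that crowns, $\widetilde D_n$, and $\widetilde E_8$ are the only obstructions needed for an infinite connected poset.

Approximating an indecomposable by indecomposables on finite subcategories, as in Lemma \ref{lem:local}, goes back to the fundamental sequences of Dowbor and Skowro\'nski for locally bounded categories \cite{DS}.
A related reduction to finite subthreadings is proved in \cite{PRY} for categories presented by a thread quiver with relations.
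Here no presentation of the poset is given in advance.
The proof of Lemma \ref{lem:restrict} adapts standard arguments about directing modules \cite[2.4]{Rin}.

When the poset is given by a tree quiver, the correspondence with roots and the decomposition of arbitrary representations are due to Gallup and Sawin \cite{GS1,GS2}; for the latter see also Drozdowski and Simson \cite{DrS}.
Their infinite diagrams $A_\infty$, $A_{\infty,\infty}$, and $D_\infty$ lie in $\F1$ or $\F3$.
In Theorem \ref{thm:intervals}, the finite case is \cite{AET} and sufficiency for zigzags is \cite{BCB,IRT,GK}.
A continuous bipath is studied in \cite{Tada}.
In Theorem \ref{thm:large}, the counterexamples are of the kind used by Webb \cite{Webb} and Botnan \cite{Bot}, and the use of (N) is Bass's argument for perfect rings \cite{Bass}.

We have not divided the posets of unbounded type into tame and wild ones, so the trichotomy also discussed in \cite{BBS} is not settled here.

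\end{document}
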